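# Convergence, asymptotics and sign of the Lorentz invariant weight in the Barrett–Crane state sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer and Lorente build the weight of a Lorentzian 4-simplex from zonal spherical functions of $SL(2,C)$. We find the exact domain of absolute convergence of this weight, and of its analogue for any graph, when both the principal and the complementary series are admitted. For almost all principal series labels we prove an asymptotic expansion with a remainder estimate. We then exhibit an open cone of labels in which the degenerate contribution is absent to all orders, while Lorentzian 4-simplices still contribute their Regge phases. There the weight changes sign infinitely often along almost every ray. It follows that the integrand of the state sum takes both signs for every closed simplicial 4-manifold. This disproves the non-negativity conjecture of Baez and Christensen.

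## 1. Introduction.

Let $H=\{x: x\circ x=1,\ x^0>0\}$ be the unit hyperboloid in Minkowski space $M(1,3)$, with distance $\tau$ and base point $o$. Kramer and Lorente [1] derive the zonal spherical functions

$$f^{\rho}(\tau)=\frac{\sin\rho\tau}{\rho\sinh\tau}. \tag{1}$$

Here $\rho\ge0$ for the principal series, and $\rho=i\sigma$ with $0<\sigma<1$ for the complementary series. Up to positive constants, the weights of a tetrahedron and of a 4-simplex in the model of Barrett and Crane [2], [1] are

$$\Theta_4=\int_H\prod_{k=1}^4f^{\rho_k}(\tau(o,x))\,dx,\qquad I_{10}(\rho)=\int\prod_{0\le i<j\le4}f^{\rho_{ij}}(\tau_{ij})\,dx_1\cdots dx_4, \tag{2}$$

where $x_0=o$ and $\tau_{ij}=\tau(x_i,x_j)$. The state sum is the integral, over positive labels on the triangles, of

$$W(\rho)=\prod_{\rm triangles}\rho^2\prod_{\rm tetrahedra}\Theta_4\prod_{\text{4-simplices}}I_{10}. \tag{3}$$

The paper [1] ends by asserting that the model is finite and is asymptotically related to the gravitational action. We sharpen both statements and determine whether the weights have a fixed sign.

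*Convergence.* For the principal series, $I_{10}$ is finite [3], [5], and so is the state sum [4]. Kamiński [6] proved convergence for all 3-edge-connected graphs. Props 9 and 10 give a necessary and sufficient condition covering both series.

*Asymptotics.* The Regge action was found at the stationary points of the Euclidean weight in [9]. The stationary points were analysed further in [10], [11], [12], and the conclusion drawn, in both signatures, was that degenerate configurations dominate. Baez, Christensen and Egan [10] conjectured that $I_{10}$ is asymptotic to a spin network of the Euclidean group. We know of no remainder estimate for the non-compact integral (2). Prop 12 supplies one for almost all labels, and proves the conjectured formula at those labels whenever its coefficient is non-zero.

*Sign.* Baez and Christensen [7] conjectured, with numerical support, that $I_{10}\ge0$ and $W\ge0$. Cherrington and Christensen [8] proved that the integral of $W$ is non-negative and left the conjecture open. Props 13 and 14, our main results, disprove both inequalities.

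Sections 2 and 3 contain the geometry. Section 4 treats convergence, and section 5 the region of large boosts. The expansion is derived in section 6 and applied to the state sum in section 7.

## 2. Vectors, simplices, and equilibria.

Outside section 4, all labels $\rho_{ij}=\rho_{ji}$ are positive. A *cut* $A|B$ divides the vertices of a graph into two non-empty sets, and a *crossing* edge joins $A$ to $B$. The *rank* of a configuration of points of $H$ is the dimension of its span in $M(1,3)$. Isometries include reflections.

**1 Def**: An *equilibrium* for $\rho$ consists of points $x_0,\dots,x_4\in H$ and vectors $p_{ij}\in T_{x_i}H$, $i\neq j$, of length $\rho_{ij}$, such that:

1. $p_{ij}$ is tangent to the geodesic through $x_i,x_j$ whenever $x_i\ne x_j$;
2. $p_{ji}$ is minus the parallel transport of $p_{ij}$;
3. the closure relation $\sum_jp_{ij}=0$ holds for each $i$.

An equilibrium is *proper* if the five points are distinct. It is a *vector geometry*, in the terminology of [13], if they all coincide.

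In a proper equilibrium we have

$$p_{ij}=t_{ij}\,\frac{x_j-\cosh\tau_{ij}\,x_i}{\sinh\tau_{ij}},\qquad t_{ij}=t_{ji}=\pm\rho_{ij}.$$

We call $S_t=\sum_{i<j}t_{ij}\tau_{ij}$ its *action*. The next two propositions collect known facts, compare [9], [11]. The matrix $\Omega$ is the stress matrix of rigidity theory [14].

**2 Prop**: For distinct points and given $t$, the following are equivalent:

- (a) $(x,t)$ is an equilibrium;
- (b) $x$ is a critical point of $S_t$;
- (c) there is a symmetric matrix $\Omega$ with off-diagonal entries $t_{ij}/\sinh\tau_{ij}$ such that $\sum_j\Omega_{ij}x_j=0$ for all $i$.

*Proof*: The gradient of $S_t$ in $x_i$ is $-\sum_jp_{ij}$. In (c), the scalar product with $x_i$ forces $\Omega_{ii}=-\sum_{j\ne i}\Omega_{ij}\cosh\tau_{ij}$. With this diagonal, (c) is the closure relation. ∎

Thus $\Omega$ lies in the symmetric square of the space of linear relations among the $x_i$.

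**3 Prop**: (a) The labels $\rho$ admit a proper equilibrium of rank 4 if and only if they are the triangle areas of a 4-simplex in $M(1,3)$ with space-like tetrahedra.

(b) The triangle areas of a Euclidean 4-simplex admit a vector geometry.

*Proof*: Let $N_i$ be the gradients of the barycentric coordinates of a simplex of volume $V>0$. Then $\sum N_i=0$, and the triangle common to tetrahedra $i$ and $j$ has area $12V|N_i\wedge N_j|$.

(a) If the tetrahedra are space-like, then $N_i=c_ix_i$ with $x_i\in H$. The areas are $12V|c_ic_j|\sinh\tau_{ij}$, so $\Omega=\pm12Vcc^T$ satisfies Prop 2(c). Conversely, in rank 4 there is only one relation, so $\Omega=\pm cc^T$ with $\sum c_ix_i=0$ and all $c_i\ne0$. The vectors $c_ix_i$ define a simplex with areas proportional to $\rho$, which we rescale.

(b) Take for $p_{ij}$ the self-dual part of $12\sqrt2\,V\,N_i\wedge N_j$. ∎

In case (a) the $\tau_{ij}$ are the dihedral boost angles, and $S_t=\pm\sum{\rm sign}(c_ic_j)\rho_{ij}\tau_{ij}$ is the Lorentzian Regge action of the simplex, up to sign.

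**4 Prop**: There is no vector geometry if

$$\sum_{i=1}^4\rho_{0i}^2>4\sum_{1\le i<j\le4}\rho_{ij}^2. \tag{4}$$

*Proof*: Suppose one exists, and let $i,j$ run from 1 to 4. Put $q_i=p_{0i}$. Closure gives $q_i=\sum_jp_{ij}$ and $\sum q_i=0$, hence $\sum_{i<j}|q_i-q_j|^2=4\sum|q_i|^2$. By the Cauchy–Schwarz inequality,

$$\sum_i|q_i|^2=\sum_{i<j}p_{ij}\cdot(q_i-q_j)\le2\Big(\sum_{i<j}\rho_{ij}^2\Big)^{1/2}\Big(\sum_i|q_i|^2\Big)^{1/2}.$$

This contradicts (4). ∎

**5 Prop**: There is a non-empty open cone $\mathcal U$ of labels which satisfy (4) and are the areas of a 4-simplex in $M(1,3)$ with space-like tetrahedra.

*Proof*: Take a regular tetrahedron of side 1 in the hyperplane $x^0=0$, and give it the index 0. Join it to an apex at time $h$ above its centre. The centre has squared distance $1/24$ from the faces and $1/8$ from the edges. For $0<h^2<1/24$ all five tetrahedra are therefore space-like, and

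$$\rho_{0i}^2=\frac3{16},\qquad \rho_{ij}^2=\frac1{32}-\frac{h^2}4\qquad(i,j\ge1). \tag{5}$$

The two sides of (4) are $3/4$ and $3/4-6h^2$, so (4) holds.

It remains to pass from an open set of simplices to an open set of areas. The ten squared areas are polynomials in the ten squared edge lengths. Let $J$ be the Jacobian determinant of this map. At equal lengths the Jacobian matrix is a non-zero multiple of the triangle–edge incidence matrix. If each triangle is indexed by its opposite edge, this is the adjacency matrix of the Petersen graph, whose eigenvalues are $3,1,-2$.

So $J$ is a non-zero polynomial, and simplices with $J\ne0$ occur arbitrarily close to ours. The inverse function theorem and scaling give $\mathcal U$. ∎

## 3. Generic labels.

For unit vectors $n_{ij}\in R^3$, $i<j$, put $p_{ij}=-p_{ji}=\rho_{ij}n_{ij}$ and define

$$P:(S^2)^{10}\to R^{12},\qquad P_i(n)=\sum_jp_{ij}\quad(i=1,\dots,4).$$

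The zeros of $P$ are the vector geometries.

**6 Def**: The labels $\rho$ are *generic* if the following hold.

- (G1) No sum $\sum\pm\rho_{ij}$ over the crossing edges of a cut vanishes.
- (G2) Zero is a regular value of $P$. This includes the case that $P$ has no zeros.
- (G3) Every equilibrium other than a vector geometry is proper and has rank 3 or 4. The kernel of the Hessian of $S_t$ there consists of the six infinitesimal isometries.
- (G4) Proper equilibria not related by an isometry have different actions.

**7 Prop**: Almost all labels are generic.

*Proof*: (G1) excludes finitely many hyperplanes. In the variables $p_{ij}$, the map $(n,\rho)\mapsto P$ is linear and onto. It is therefore a submersion, and Sard's theorem gives (G2) for almost all $\rho$.

For (G3) assume (G1), and consider an equilibrium whose points do not all coincide.

*All points on a geodesic.* Let $A=\{i:x_i=x_0\}$ and add the closure relations for $i\in A$. The internal vectors cancel and the crossing ones are parallel. This contradicts (G1). From now on the rank is at least 3.

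*Three distinct positions.* Some position is occupied by a single point $x_k$. The directions from it to the other two positions are independent. Closure at $x_k$ then gives $\sum_jt_{kj}=0$, again contradicting (G1).

*Four distinct positions.* Say $x_0=x_1$. Adding the closure relations at 0 and 1 gives closure relations for four distinct points, with coefficients $t_{0k}+t_{1k}$ on the merged edges. Their stress matrix is non-zero because $t_{23}\neq0$. The four points therefore have rank 3 and a single linear relation.

Such data have five parameters for the configuration modulo isometries, one for the stress matrix, and three for $t_{02},t_{03},t_{04}$. These nine parameters determine all ten labels, since $\rho_{01}=|p_{02}+p_{03}+p_{04}|$. The resulting labels form a null set.

*Five distinct positions.* For $r=2,3$ let $Q_r$ be the manifold of configurations of five distinct points spanning $M(1,r)$, modulo isometries. Its dimension is 7 or 9.

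The map $(\tau_{ij}):Q_r\to R^{10}$ is an immersion. Indeed, suppose that $v_i\circ x_j+x_i\circ v_j=0$ for all $i,j$. Then each relation $\sum c_ix_i=0$ implies $\sum c_iv_i=0$. Hence $v_i=Xx_i$ for a linear map $X$, which is antisymmetric.

For any immersion into $R^{10}$, almost every linear function restricts to a Morse function, by Sard's theorem for the projection of the conormal bundle to $R^{10}$. So $S_t$ is Morse on $Q_2$ and on $Q_3$ for almost all $\rho$ and all choices of signs. This settles rank 4.

In rank 3 we must also move the points out of their plane. Let $\nu$ be its unit normal, and replace $x_i$ by $\cosh\eta_i\,x_i+\sinh\eta_i\,\nu$. Then $\cosh\tau_{ij}$ becomes $\cosh\eta_i\cosh\eta_j\cosh\tau_{ij}-\sinh\eta_i\sinh\eta_j$, and $S_t$ changes by

$$-\tfrac12\sum_{i,j}\Omega_{ij}\eta_i\eta_j+O(|\eta|^4).$$

By reflection symmetry, the Hessian has no terms mixing these displacements with those in the plane.

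The space of relations has dimension 2, so $\Omega$ has rank 1 or 2. If it has rank 2, the kernel of the full Hessian has dimension $3+3$, as required. Equilibria with $\Omega$ of rank 1 depend on $7+2$ parameters and give a null set of labels. This proves (G3) almost everywhere.

Finally, by the implicit function theorem, the equilibria with the Hessian property in (G3) are covered by countably many smooth local branches $\alpha(\rho)$. Stationarity gives $\partial S_\alpha/\partial\rho_{ij}={\rm sign}(t_{ij})\,\tau_{ij}$, and this gradient determines the equilibrium up to isometry. Wherever two branches are not isometric, $S_\alpha-S_\beta$ thus has non-zero gradient, so its zeros there form a null set. This proves (G4) almost everywhere. ∎

## 4. Convergence for the principal and the complementary series.

Let $\Gamma$ be a connected graph without loops, with vertices $0,\dots,n$. Multiple edges are allowed. Put

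$$I_\Gamma=\int\prod_ef^{\rho_e}(\tau_e)\,dx_1\cdots dx_n .$$

Since the Lorentz group is unimodular, the integral of an invariant function does not depend on which point is held fixed.

We use coordinates adapted to a cut $A|B$ and to vertices $a\in A$, $b\in B$. Let $T_s$ be the boost along a fixed axis through $o$, and put

$$x_a=o,\qquad x_b=T_so,\qquad x_j=T_sy_j\quad(j\in B\setminus b). \tag{6}$$

For invariant integrands the measure becomes

$$4\pi\sinh^2s\,ds\prod_{i\in A\setminus a}dx_i\prod_{j\in B\setminus b}dy_j,\qquad s>0 .$$

Only the crossing distances depend on $s$. Let $z_i$ be the arclength coordinate of the projection of $x_i$ to the axis.

**8 Prop**: Let $i\in A$, $j\in B$ and $u=z_j-z_i\ge2$. Let $F$ be either $\tau_{ij}$ or $\log\cosh\tau_{ij}$. Then

$$\partial_sF=1+O(e^{-u}),\qquad\partial_s^kF=O(e^{-u})\quad(k\ge2),$$

with constants depending only on $k$.

*Proof*: We have $\partial_su=1$. Let $r_i,r_j$ be the distances from the axis, and $\varphi$ the relative angle around it. Then

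$$\cosh\tau_{ij}=K(\cosh u-q),\qquad K=\cosh r_i\cosh r_j,\quad q=\tanh r_i\tanh r_j\cos\varphi .$$

Here $K$ and $q$ do not depend on $s$. We obtain

$$\log\cosh\tau_{ij}=u+\log(K/2)+\log(1-2qe^{-u}+e^{-2u}).$$

Also $\tau=\log\cosh\tau+\log\big(1+\sqrt{1-\cosh^{-2}\tau}\big)$. In both cases $F-u-\log K$ is therefore a smooth function of $(e^{-u},q,1/K)$ on the compact set $[0,e^{-2}]\times[-1,1]\times[0,1]$. The estimates follow. ∎

Put $w_e=1$ for a principal series label, and $w_e=1-\sigma_e$ for $\rho_e=i\sigma_e$.

**9 Prop**: $I_\Gamma$ converges absolutely if and only if, for every cut,

$$\sum_{e\ {\rm crossing}}w_e>2. \tag{7}$$

*Proof*: *Sufficiency.* Let $w>2$ be the least of the sums (7). We have $|f^{\rho_e}(\tau)|\le C(1+\tau)e^{-w_e\tau}$. We use two facts of hyperbolic geometry, see [15] chapter 2:

- Any $n+1$ points of $H$ can be mapped into a metric tree so that their distances change by at most a constant depending only on $n$.
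- The distance from $x_k$ to the segment $[x_i,x_j]$ equals $(\tau_{ik}+\tau_{jk}-\tau_{ij})/2$, exactly in a tree and up to a bounded error in $H$.

Let $h_k$ be the distance from $x_k$ to the union of the segments $[x_i,x_j]$ with $i,j<k$. By these facts, the tree spanned by the image points has total length $\sum h_k+O(1)$. In particular, every distance is at most $\sum h_k+O(1)$. Each segment of the tree defines a cut of $\Gamma$ and contributes its length to every crossing distance. Hence

$$\sum_ew_e\tau_e\ge w\sum_kh_k-O(1).$$

Fix the integer parts $m_k$ of the $h_k$, and put $m=\sum m_k$. Given the earlier points, $x_k$ lies in a union of $O(1+m)$ balls of radius $m_k+2$, of total volume $O((1+m)e^{2m_k})$. The integral over this region is at most a fixed polynomial in $m$ times $e^{-(w-2)m}$. The sum over $m_1,\dots,m_n$ converges.

*Necessity.* Take a cut with sum $w\le2$, and use (6). Confine the $x_i$, $i\in A$, and the $y_j$ to a small ball about $o$, on which the non-crossing factors exceed $1/2$. For large $s$ the crossing distances satisfy $\tau_e=s+O(1)$ and $1/2\le\partial_s\tau_e\le2$.

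So there is a $\delta>0$ such that, on at least half of each unit interval in $s$, every crossing edge with real non-zero label has $|\sin\rho_e\tau_e|\ge\delta$. There the modulus of the integrand, including $\sinh^2s$, is at least a positive constant times $e^{(2-w)s}$. The integral diverges. ∎

For principal series labels, the sufficiency is the theorem of [6].

**10 Prop**: $I_{10}$ converges absolutely if and only if the weights $\Theta_4$ of its five tetrahedra do. This happens exactly when the parameters $\sigma$ on the faces of each tetrahedron sum to less than 2, with principal series faces counted as zero.

*Proof*: For $\Theta_4$, and for a cut which isolates one vertex of the complete graph, (7) reads $\sum\sigma<2$. Any other cut isolates two vertices and requires $\sum\sigma<4$ over six edges. This follows by adding the conditions at those two vertices. ∎

For ten equal labels the threshold is $\sigma=1/2$, whereas the spanning tree bound of [5] reaches only $\sigma<1/5$. In particular, the complementary series kernel of [1] cannot be used on its whole range.

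## 5. The contribution of large boosts.

Absolute convergence does not show that the distant region is negligible compared with a power of the labels. This requires the oscillation of the integrand. For a function $\chi$ of the five points, let $I[\chi]$ be the integral $I_{10}(\lambda\rho)$ with $\chi$ inserted.

**11 Prop**: Assume (G1). There is a smooth invariant function $\chi_0$, compactly supported once $x_0$ is fixed, such that

$$I_{10}(\lambda\rho)=I[\chi_0]+O(\lambda^{-N})\qquad(\lambda\to\infty)$$

for every $N$. It equals 1 near the coincident configuration and near every proper equilibrium.

*Proof*: Let $\mu>0$ be the least modulus of the sums in (G1). By Prop 8 we can choose $L\ge2$ such that, for all cuts and all signs,

$$\Big|\partial_s\sum_{\rm crossing}t_{ij}\tau_{ij}\Big|\ge\mu/2 \tag{8}$$

whenever $z_j-z_i\ge L$ for all $i\in A$, $j\in B$.

*A partition of unity.* Put $\ell_{ij}=\log\cosh\tau_{ij}$, which is smooth everywhere, with $\ell_{ii}=0$. For a choice $c=(A|B,a,b)$ put $\zeta_j=\ell_{aj}-\ell_{bj}$. In the coordinates (6),

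$$\zeta_j=\log\cosh z_j-\log\cosh(s-z_j).$$

This is an increasing function of $z_j$ with slope at most 2. Hence $\zeta_j-\zeta_i\ge2L$ implies $z_j-z_i\ge L$.

Let $\theta:R\to[0,1]$ be smooth, equal to 0 below $2L$ and to 1 above $2L+1$. Order the finitely many choices $c$ and define

$$\psi_c=\prod_{i\in A,\,j\in B}\theta(\zeta_j-\zeta_i),\qquad\chi_c=\psi_c\prod_{c'<c}(1-\psi_{c'}),\qquad\chi_0=\prod_c(1-\psi_c).$$

Then $\chi_0+\sum_c\chi_c=1$, and (8) holds on the support of $\chi_c$. These supports therefore contain no proper equilibrium. They also avoid the coincident configuration.

Suppose that $\ell_{ab}\ge2(2L+1)$ for some $a,b$. Then $\zeta_b-\zeta_a=2\ell_{ab}\ge4(2L+1)$. The other three values $\zeta_j$ leave a gap of length at least $2L+1$ in $[\zeta_a,\zeta_b]$. This gap defines a cut with $\psi_c=1$. Thus $\chi_0$ has compact support.

*Integration by parts.* In $I[\chi_c]$ use (6), and expand the sines of the crossing edges into exponentials. The other factors do not depend on $s$ and satisfy $|f^{\lambda\rho}|\le f^0$. Up to constants that are bounded for $\lambda\geq1$, each integral over $s$ has the form

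$$\int g\,e^{i\lambda\phi}\,ds,\qquad\phi=\sum_{\rm crossing}t_{ij}\tau_{ij},\qquad g=\frac{\chi_c\,\sinh^2s}{\prod_{\rm crossing}\sinh\tau_{ij}} .$$

As a function of the $\ell_{ij}$, the cutoff $\chi_c$ has bounded derivatives of all orders. By Prop 8, its derivatives in $s$ are bounded, and so are those of $\phi$ on its support. There we also have $s\geq2$ and $\tau_{ij}\ge z_j-z_i\ge2$ for the crossing edges. Therefore

$$|\partial_s^kg|\le C_k\sinh^2s\prod_{\rm crossing}f^0(\tau_{ij}),$$

uniformly in the remaining variables.

Using (8), we integrate by parts $N$ times. There are no boundary terms: $g$ vanishes for small $s$, and it decays exponentially with all its derivatives because at least four edges cross. Integration over the remaining variables gives

$$|I[\chi_c]|\le C_N\lambda^{-N}I_{10}(0),$$

and $I_{10}(0)$ is finite by Prop 9. ∎

## 6. Asymptotic expansion of the weight of a 4-simplex.

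We use the stationary phase theorem in the following form, see [16] Theorems 7.7.1, 7.7.5 and 7.7.6. Let the phase $\Phi$ and the compactly supported amplitude be smooth and real. A region without critical points contributes $O(\lambda^{-N})$ for all $N$. A compact connected critical manifold, whose normal Hessian $\Phi''$ is non-degenerate of size $m$ and signature $\kappa$, contributes

$$(2\pi/\lambda)^{m/2}e^{i\lambda\Phi+i\pi\kappa/4}\sum_{k\ge0}c_k(i/\lambda)^k. \tag{9}$$

The series is asymptotic and the $c_k$ are real. The first coefficient $c_0$ is the integral over the manifold of the amplitude times $|\det\Phi''|^{-1/2}$.

For generic $\rho$, and with $dn$ the normalized measure on $(S^2)^{10}$, put

$$D(\rho)=(2\pi)^{12}\int\delta^{12}(P(n))\,dn .$$

Up to normalization this is the degenerate $10j$ symbol of [10] eq. (24). By (G2) it is finite, and it is positive exactly when a vector geometry exists.

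Let $\alpha$ be an isometry class of proper equilibria, with action $S_\alpha$. After fixing $x_0=o$, it is a three-dimensional orbit $O_\alpha$ of $O(3)$. By (G3), the normal Hessian $S''_\alpha$ is non-degenerate of size 9. Denote its signature by $\kappa_\alpha$, and put

$$C_\alpha=-\frac{(2\pi)^{9/2}\,{\rm vol}(O_\alpha)}{2^{10}\,|\det S''_\alpha|^{1/2}\prod_{i<j}t_{ij}\sinh\tau_{ij}}\ne0 .$$

**12 Prop**: Let $\rho$ be generic. There are finitely many classes $\alpha$, and as $\lambda\to\infty$,

$$I_{10}(\lambda\rho)=D(\rho)\lambda^{-12}+D_1(\rho)\lambda^{-14}+R(\lambda)\lambda^{-29/2}+O(\lambda^{-31/2}), \tag{10}$$

where $D_1$ is real and

$$R(\lambda)=\sum_\alpha C_\alpha\cos(\lambda S_\alpha+\pi\kappa_\alpha/4).$$

If there is no vector geometry, then $D=D_1=0$. If there is no equilibrium at all, then $I_{10}(\lambda\rho)=O(\lambda^{-N})$ for every $N$.

*Proof*: By Prop 11 it suffices to treat $I[\chi_0]$. As in [10], [11], we remove the singularity of the phase at coincident points by writing

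$$f^{\lambda\rho_{ij}}(\tau_{ij})=\frac{\tau_{ij}}{\sinh\tau_{ij}}\int\exp\big(i\lambda\rho_{ij}\,n_{ij}\cdot\log_{x_i}x_j\big)\,dn_{ij}.$$

Here $n_{ij}$ is a unit vector at $x_i$, and $\log_x$ is the inverse of the exponential map. This turns $I[\chi_0]$ into a compactly supported integral with the smooth phase

$$\Phi=\sum_{i<j}\rho_{ij}\,n_{ij}\cdot\log_{x_i}x_j .$$

*Critical points.* Stationarity in $n_{ij}$ says that $\log_{x_i}x_j$ is a multiple of $n_{ij}$. By the Gauss lemma, the gradients of $n_{ij}\cdot\log_{x_i}x_j$ in $x_i$ and in $x_j$ are then $-n_{ij}$ and the parallel transport of $n_{ij}$. Stationarity in $x_1,\dots,x_4$ thus gives closure for $p_{ij}=\rho_{ij}n_{ij}$, and invariance gives closure at $x_0$. So the critical points are exactly the equilibria.

*Vector geometries.* Write $x_i=\exp_oy_i$, and transport the $n_{ij}$ radially to $o$. Then

$$\Phi=-\sum_{i=1}^4y_i\cdot P_i(n)+O(|y|^2).$$

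By (G2), the set $\{y=0,\ P=0\}$ is a compact manifold of codimension 24. Its normal Hessian has the block form

$$\begin{pmatrix}*&-dP\\-dP^T&0\end{pmatrix},$$

where $dP$ is restricted to the normal space of $P^{-1}(0)$ and is invertible there. This matrix has signature zero, and its determinant has modulus $(\det dP)^2$.

By non-degeneracy and compactness there are no other critical points with $y$ small. Apply (9) with a real cutoff in $y$. The leading term is $D\lambda^{-12}$. The localized integral is real, so the terms with odd $k$ vanish, and we obtain $D\lambda^{-12}+D_1\lambda^{-14}+O(\lambda^{-16})$. If $P$ has no zero, this region contributes $O(\lambda^{-N})$ for all $N$.

*Proper equilibria.* By (G3), the remaining critical set consists of isolated orbits of proper equilibria. It is compact, so there are finitely many orbits, and $\chi_0=1$ near all of them. Insert a cutoff in $x$ which equals 1 near these orbits and is supported where the points are distinct. Performing the integrals over the $n_{ij}$ restores the integrand

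$$(2i\lambda)^{-10}\sum_{t=\pm\rho}\frac{e^{i\lambda S_t}}{\prod_{i<j}t_{ij}\sinh\tau_{ij}},$$

where the ten signs vary independently. By (9) with $m=9$, the class $\alpha$ contributes

$$\lambda^{-29/2}\,C_\alpha\, e^{i(\lambda S_\alpha+\pi\kappa_\alpha/4)}+O(\lambda^{-31/2}).$$

The components of $O_\alpha$ are related by a reflection which preserves the integrand, so their contributions are equal. The substitution $t\to-t$ preserves $C_\alpha$ and reverses $S_\alpha$ and $\kappa_\alpha$, which produces the cosines.

The rest of the support contains no critical point. ∎

## 7. The sign of the weight in the state sum.

**13 Prop**: For almost every $\rho$ in the open cone $\mathcal U$ of Prop 5,

$$\liminf_{\lambda\to\infty}\lambda^{29/2}I_{10}(\lambda\rho)<0<\limsup_{\lambda\to\infty}\lambda^{29/2}I_{10}(\lambda\rho). \tag{11}$$

More generally, (11) holds for every generic $\rho$ which admits a proper equilibrium but no vector geometry.

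*Proof*: By Props 3, 4 and 7, the first statement follows from the second. For the second, Prop 12 gives $\lambda^{29/2}I_{10}(\lambda\rho)=R(\lambda)+O(1/\lambda)$, with the non-empty sum

$$R(\lambda)=\sum_\alpha C_\alpha e^{i\pi\kappa_\alpha/4}e^{i\lambda S_\alpha}.$$

By (G4) the frequencies $S_\alpha$ are distinct. None is zero, since $(x,t)$ and $(x,-t)$ are different classes with opposite actions. So the bounded real function $R$ has mean zero on $[0,\infty)$, and mean square $\sum C_\alpha^2>0$.

If $\liminf R\ge0$, the negative part of $R$ would tend to zero. Then $|R|$, and hence $R^2$, would have mean zero, which is a contradiction. The same argument applies to $-R$. ∎

Negative factors could still cancel in the product (3), as they do in the Euclidean model [7]. We show that they do not.

**14 Prop**: For every finite simplicial triangulation of a closed 4-manifold, $W$ takes both signs, each on an unbounded open set of principal series labels.

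*Proof*: We first check that $\Theta_4>0$. Put $g_{ab}(\tau)=\sin a\tau\,\sin b\tau/\sinh\tau$. From $\int_0^\infty\sin k\tau\,d\tau/\sinh\tau=\frac\pi2\tanh\frac{\pi k}2$ we obtain, for $a,b,k>0$,

$$\int_0^\infty g_{ab}(\tau)\sin k\tau\,d\tau=\frac\pi8\,\frac{\sinh\pi a\,\sinh\pi b\,\sinh\pi k}{\prod_{\pm,\pm}\cosh\frac\pi2(k\pm a\pm b)}>0 .$$

Now $\Theta_4$ is a positive multiple of $\int_0^\infty g_{\rho_1\rho_2}\,g_{\rho_3\rho_4}\,d\tau$, which is positive by Parseval's identity.

Next we choose edge lengths which make exactly one 4-simplex Lorentzian. Fix a 4-simplex $v$ and give its edges the lengths of the simplex (5). Give all other edges a common large length $\Lambda$.

Any other 4-simplex $v'$ meets $v$ in a proper face $F$, possibly empty. If $F$ is empty, then $v'$ is regular. Otherwise $F$ is a non-degenerate Euclidean simplex, say of circumradius $r$. The remaining vertices of $v'$ form a regular simplex of circumradius $r'<\Lambda/\sqrt2$. Place these two simplices in orthogonal subspaces, and separate their circumcentres by $\sqrt{\Lambda^2-r^2-r'^2}$ in a further orthogonal direction. For large $\Lambda$ this realizes $v'$ as a non-degenerate Euclidean 4-simplex.

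Perturb all lengths slightly, so that the polynomial $J$ from the proof of Prop 5 is non-zero on every 4-simplex. Apply the inverse function theorem to each 4-simplex separately. We obtain an open set of labellings of the triangles with two properties:

- On $v$, the labels satisfy (4) and are the areas of a Lorentzian simplex with space-like tetrahedra.
- On each $v'\ne v$, the labels are the areas of a Euclidean simplex.

By Prop 7 we may choose $\rho$ in this set to be generic on every 4-simplex. For $v'\ne v$, Prop 3(b) gives $D>0$, so by (10) the weight of $v'$ at $\lambda\rho$ is positive for all large $\lambda$. By Prop 13, the weight of $v$ takes both signs for arbitrarily large $\lambda$. Hence so does $W(\lambda\rho)$. Finally, $W$ is continuous by dominated convergence, since $|f^\rho|\le f^0$. ∎

We close with four remarks.

**1: Other normalizations.** Prop 14 holds for any continuous positive weights on triangles and tetrahedra. It is consistent with [8], where the labels have been integrated out.

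**2: Location of the negative values.** In (5) the ratio $\rho_{0i}^2/\rho_{ij}^2$ takes all values between 6 and 9. So, for example, every open cone containing the labels $\rho_{0i}=5$, $\rho_{ij}=2$ contains labels with $I_{10}<0$. Throughout $\mathcal U$ the tetrahedron inequalities hold strictly. These inequalities therefore do not ensure that degenerate configurations dominate.

**3: The Regge action.** For generic $\rho\in\mathcal U$, each Lorentzian 4-simplex with these areas and space-like tetrahedra contributes the cosine of its Regge action at leading order, with a constant phase shift and a non-zero coefficient. Equilibria of rank 3, when present, contribute at the same order, as was noted for the Euclidean weight in [11].

**4: Exceptional labels.** Prop 12 leaves out a null set of labels. This set contains the ray of ten equal labels, where (G1) fails, and we have not proved the conjecture of [10] there. The proof also gives no numerical bound on the first $\lambda$ at which the weight is negative.
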